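# A telescoping proof of the bounds for the vector-valued quartile operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hytönen, Lacey and Parissis proved $L^p$ bounds for the Walsh model of the bilinear Hilbert transform on a triple of UMD spaces, in a hexagon of exponents determined by their quartile types. We give a short proof of the full theorem, including the quasi-Banach range. The UMD property gives a Bellman inequality for a single quartile. Summing this inequality leaves only a count of pairwise disjoint tiles, which quartile type controls. The proof uses no sizes, no decomposition into time-frequency trees, no outer measures and no interpolation theorem.

## 1. Introduction

### 1.1. Setting

The Walsh functions are defined by $w_{2^k}(t)=(-1)^{\lfloor 2^{k+1}t\rfloor}$ and $w_{m\oplus n}=w_mw_n$, where $\oplus$ is binary addition without carry. They are $1$-periodic and satisfy
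$$w_{4n+j}(t)=w_j(t)\,w_n(4t),\qquad 0\le j\le 3. \tag{1}$$

For a dyadic interval $I\subset\mathbb R_+$ and an integer $n\ge0$, the *tile* $p=(I,n)$ is the rectangle $I\times|I|^{-1}[n,n+1)$. We write $I_p=I$ and
$$\hat f(p)=\hat f(I,n)=\frac1{|I|}\int_I f(t)\,w_n(t/|I|)\,dt .$$
The *quartile* $P=[I,n]$ consists of the four tiles $P_j=(I,4n+j)$, $0\le j\le3$, and $I_P=I$.

A *step function* is a finite sum of vectors times indicators of dyadic intervals. If $f$ is constant on the dyadic intervals of length $\eta$, then
$$\hat f(I,n)=0\quad\text{for } n\ge\max(1,|I|/\eta). \tag{2}$$

Let $\Pi$ be a trilinear form of norm at most $1$ on Banach spaces $X_1,X_2,X_3$. For $f=(f_1,f_2,f_3)$ put
$$\Pi_P(f)=\Pi\big(\hat f_1(P_1),\hat f_2(P_2),\hat f_3(P_3)\big).$$
The quartile form is $\Lambda(f)=\sum_P|I_P|\,\Pi_P(f)$. It is dual to the $X_3^*$-valued quartile operator
$$B_3(f_1,f_2)(t)=\sum_{P=[I,n]}\Pi\big(\hat f_1(P_1),\hat f_2(P_2),\,\cdot\,\big)\,\mathbf 1_I(t)\,w_{4n+3}(t/|I|),$$
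and to the analogous operators $B_1$ and $B_2$. For step functions these series converge absolutely at every $t$. Indeed, by (2), a scale $|I|$ contributes at most $|I|/\eta$ nonzero terms, none if $|I|\le\eta$, and each is $O(|I|^{-2})$.

For $2\le q<\infty$, we say that a Banach space $Y$ satisfies $(\mathrm W_q)$ if
$$\sum_{p\in\mathcal A}|I_p|\,\|\hat f(p)\|^q\lesssim\int\|f\|^q \tag{$\mathrm W_q$}$$
for all $f\in L^q(\mathbb R_+;Y)$ and all finite families $\mathcal A$ of pairwise disjoint tiles. Implicit constants depend only on the spaces and the exponents.

**Theorem 1.** *For $v=1,2,3$, let $X_v$ be a UMD space satisfying $(\mathrm W_{q_v})$. Suppose that $\beta_1+\beta_2+\beta_3=1$ and*
$$\Gamma(\beta):=\sum_{v=1}^3\frac{1-\max(\beta_v,1/q_v)}{q_v-1}>1 .$$

*(i) If all $\beta_v>0$, then*
$$\sum_P|I_P|\,|\Pi_P(f)|\lesssim\prod_{v=1}^3\|f_v\|_{L^{1/\beta_v}(\mathbb R_+;X_v)} .$$

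*(ii) If $\{a,b,c\}=\{1,2,3\}$ and $\beta_c\le0$, then $\beta_a,\beta_b>0$, and $B_c$ extends to a bounded operator*
$$L^{1/\beta_a}(\mathbb R_+;X_a)\times L^{1/\beta_b}(\mathbb R_+;X_b)\to L^{1/(1-\beta_c)}(\mathbb R_+;X_c^*).$$

### 1.2. Theorem 1 contains the main theorem of [HLP]

**The hypothesis.** Quartile type $q$ requires
$$\sum_{\mathbf T}\Big\|\sum_{P\in\mathbf T}\langle f,w_{P_j}\rangle w_{P_j}\Big\|_q^q\lesssim\|f\|_q^q$$
for all $i\ne j$ in $\{0,1,2,3\}$ and all families of disjoint $i$-trees $\mathbf T$ whose tiles $P_j$ are pairwise disjoint. Here $w_{P_j}$ is the $L^2$-normalized wave packet. A single quartile is an $i$-tree for every $i$, and its summand is $|I_P|\|\hat f(P_j)\|^q$. Splitting a family of tiles $(I,n)$ according to $n \bmod 4$, we see that quartile type $q$ implies $(\mathrm W_q)$.

The restriction $q\ge2$ loses nothing. For $q<2$ and $x\neq 0$, testing on $x\mathbf 1_{[0,1)}\sum_{k<n}w_k$ would give $n\lesssim n^{q/2}$.

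**The range.** In [HLP] it is assumed that $\rho=\sum_v1/q_v-1>0$. The range is the open hexagon in the plane $\sum_v\beta_v=1$ with vertices
$$\big(1/q_1,\,1/q_2,\,1/q_3\big)+\rho(q_a-1)e_a-\rho q_ae_b,\qquad a\ne b,$$
where $e_1,e_2,e_3$ is the standard basis. We have
$$\Gamma(\beta)=1+\rho-\sum_v\frac{(\beta_v-1/q_v)_+}{q_v-1}.$$
So $\Gamma$ is concave, equals $1$ at the six vertices, and equals $1+\rho$ at $\beta^0=(1/q_v-\rho/3)_v$. Every interior point of the hexagon is a convex combination of the vertices and $\beta^0$, with positive weight on $\beta^0$. Hence $\Gamma>1$ on the open hexagon.

The local result [HLP, Theorem 1.1] is the dual form of (i) for $0<\beta_v<1/q_v$, where $\Gamma=1+\rho$. The target space printed as $X_c$ in [HLP] is $X_c^*$, by the definition of $B_c$.

### 1.3. Previous proofs

The scalar theorem is due to Thiele [T]. The proof in [HLP] follows the classical scheme of a tree lemma, a size lemma and restricted weak-type interpolation.

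The simplest later treatment that I know is by Amenta and Uraltsev [AU], written for the ternary model and $r$-Hilbertian UMD spaces. They replace the selection of trees by a selection of single tiles; for the scalar case see also [DD]. They also prove sparse domination under the exponent condition of Theorem 2 below.

Recently Chang, Jiao, Osękowski and Wu [CJOW], and independently Di Plinio (see [D]), showed that every UMD space satisfies $(\mathrm W_q)$ for some finite $q$. The notation is from [CJOW]. Those papers treat Carleson operators, again through sizes and trees. For the UMD-valued bilinear Hilbert transform itself, see [AU2, DLMV].

### 1.4. What is new

The contribution is the proof. We construct one function $U$ on $X_1\times X_2\times X_3$ such that
$$|\Pi_P(f)|\le(\text{mean of $U$ over the four time quarters of }P)-(\text{maximum of $U$ over its four frequency quarters}).$$
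If the maximum were a sum, this would telescope exactly. The new observation is that the loss caused by the maximum is bounded by a count of disjoint tiles: see inequality (6). As a result, the quartiles never have to be sorted into trees or levels of size.

| Task | [HLP] | [AU] | Here |
|---|---|---|---|
| Using UMD | Haar shifts, John–Nirenberg, tree lemma | Randomized sizes, size-Hölder inequality, size domination | Lemma 3 |
| Summing over the phase plane | Iterated tree selection | Tile selection, outer Hölder inequality | Lemma 4 |
| Exponents below $q_v$ | Weak $(1,1)$ and BMO bounds, case analysis | Iterated outer $L^p$ embedding | Lemma 5 |
| Strong bounds | Restricted weak-type interpolation | Outer Marcinkiewicz interpolation | Stopping intervals, maximal theorem |

Several ingredients are borrowed. Defining $U$ by an extremal problem is Burkholder's method [B]. Scalar Bellman functions for paraproducts appear in [K, KS], and an exactly telescoping energy is used for the dyadic triangular Hilbert form in [O]. Lemma 5 uses Marcinkiewicz's truncation. Section 5 is a standard sparse argument; see [CDO] for sparse bounds for the bilinear Hilbert transform and their quasi-Banach consequences.

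We use two outside facts, both in [HNVW, Chapters 3 and 4]. Write $\langle f\rangle_{s,I}=(|I|^{-1}\int_I\|f\|^s)^{1/s}$.

* **The UMD inequality.** If $Y$ is UMD and $1<r<\infty$, then
$$\Big\|\sum_k\varepsilon_k\big(\mathbb E(g|\mathcal F_{k+1})-\mathbb E(g|\mathcal F_k)\big)\Big\|_{L^r(Y)}\lesssim\|g\|_{L^r(Y)}$$
for every finite filtration and all $\varepsilon_k\in\{-1,0,1\}$. Zeros are obtained by averaging two choices of signs.
* **The dyadic maximal theorem.** The operator $M_sf(t)=\sup_{I\ni t}\langle f\rangle_{s,I}$ is bounded on $L^r$ for $r>s$.

A family $\mathcal S$ of dyadic intervals is *sparse* if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$. We deduce Theorem 1 from the following quartile version of the sparse bound in [AU].

**Theorem 2.** *Let $X_v$ be as in Theorem 1. Let $1<s_v\le q_v$, put $s_v'=s_v/(s_v-1)$, and suppose that*
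$$\gamma:=\sum_{v=1}^3\frac1{s_v'(q_v-1)}>1 .$$
*Then for all step functions $f_v$,*
$$\sum_P|I_P|\,|\Pi_P(f)|\lesssim\sup_{\mathcal S\text{ sparse}}\ \sum_{Q\in\mathcal S}|Q|\prod_{v=1}^3\langle f_v\rangle_{s_v,Q}.$$

## 2. An inequality for one quartile

Put $X=X_1\times X_2\times X_3$, and regard $f=(f_1,f_2,f_3)$ as one $X$-valued function. Let $I^0,\dots,I^3$ denote the quarters of an interval $I$, from left to right. Let $\mathcal D(Q)$ consist of $Q$ and all intervals obtained from it by repeated quartering.

**Lemma 3.** *Let $X_1,X_2,X_3$ be UMD. Let $1<r_v<\infty$ satisfy $\sum_v1/r_v=1$, and put $N(x)=\max_v\|x_v\|^{r_v}$. There are a constant $K>0$ and a function $U$ on $X$, with $0\le U\le KN$, such that for every step function $f$ and every quartile $P=[I,n]$,*
$$|\Pi_P(f)|\le\frac14\sum_{i=0}^3U\big(\hat f(I^i,n)\big)-\max_{0\le j\le3}U\big(\hat f(I,4n+j)\big). \tag{3}$$

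*Proof.* For a step function $g:[0,1)\to X$ put
$$S(g)=\sum_{m}\ \sum_{J\in\mathcal D([0,1))}|J|\,\big|\Pi\big(\hat g_1(J,m_1),\hat g_2(J,m_2),\hat g_3(J,m_3)\big)\big|,$$
where $m=(m_1,m_2,m_3)$ runs over the $24$ triples of distinct elements of $\{0,1,2,3\}$. The sum is finite by (2).

*Step 1: there is a constant $K$ such that*
$$S(g)\le K\int_0^1N(g). \tag{4}$$

By treating $\operatorname{Re}\Pi$ and $\operatorname{Im}\Pi$ separately, we may assume in this step that $\Pi$ is real-valued and real-trilinear. Fix $m$. At least two of its entries are nonzero, say $m_2$ and $m_3$; the other cases are symmetric. For $v=2,3$ define
$$d^v_k(t)=\hat g_v(J,m_v)\,w_{m_v}(4^kt),\qquad t\in J,\quad |J|=4^{-k}.$$

Let $\mathcal F_{2k}$ be generated by the dyadic intervals of length $4^{-k}$. Let $\mathcal F_{2k+1}$ be generated by $\mathcal F_{2k}$ and $w_{m_v}(4^k\cdot)$. The latter function equals $1$ on two quarters of each such interval and $-1$ on the other two. So $(\mathcal F_k)$ is a filtration, and
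$$d_k^v=\mathbb E(g_v|\mathcal F_{2k+1})-\mathbb E(g_v|\mathcal F_{2k}).$$
By UMD, $\|\sum_k\varepsilon_kd^v_k\|_{r_v}\lesssim\|g_v\|_{r_v}$ for all signs $\varepsilon_k$.

Writing $\hat g_1(J,m_1)$ as an integral, we see that the contribution of $m$ to $S(g)$ is at most
$$\int_0^1\sum_k\big|\Pi\big(g_1(t),d_k^2(t),d_k^3(t)\big)\big|\,dt .$$
Fix $t$. Let $\theta_k=\pm1$ be the sign of $\Pi(g_1,d_k^2,d_k^3)$ at $t$, and let $\varepsilon_k$ be independent random signs. Then, at $t$,
$$\begin{aligned}
\sum_k|\Pi(g_1,d_k^2,d_k^3)|
&=\mathbb E_\varepsilon\,\Pi\Big(g_1,\sum_k\theta_k\varepsilon_kd_k^2,\sum_k\varepsilon_kd_k^3\Big)\\
&\le\|g_1\|^{r_1}+\mathbb E_\varepsilon\Big\|\sum_k\varepsilon_kd_k^2\Big\|^{r_2}+\mathbb E_\varepsilon\Big\|\sum_k\varepsilon_kd_k^3\Big\|^{r_3}.
\end{aligned}$$
We used Young's inequality and the fact that $(\theta_k\varepsilon_k)$ has the same distribution as $(\varepsilon_k)$. Integrating in $t$ gives (4).

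*Step 2: the function $U$.* Define
$$U(x)=\inf\Big\{K\int_0^1N(g)-S(g):\ g:[0,1)\to X\text{ a step function with mean }x\Big\}.$$
By (4), $U\ge0$. Taking $g$ constant gives $U\le KN$.

Fix $f$ and $P=[I,n]$, and put $x^i=\hat f(I^i,n)$. By (1),
$$\hat f(P_l)=\frac14\sum_{i=0}^3w_l(i/4)\,x^i,\qquad 0\le l\le3. \tag{5}$$
Fix $j\in\{0,1,2,3\}$. Take any step functions $g^i$ on $[0,1)$ with means $x^i$, and define
$$g(t)=w_j(t)\,g^i(4t-i)\qquad\text{for }t\in[i/4,(i+1)/4).$$
By (5), $\hat g([0,1),l)=\hat f(P_{l\oplus j})$ for $0\le l\le3$. In particular, $g$ has mean $\hat f(P_j)$. Moreover, the term of $S(g)$ with $J=[0,1)$ and $m=(1\oplus j,2\oplus j,3\oplus j)$ equals $|\Pi_P(f)|$.

On the $i$-th quarter, $g$ is a rescaled copy of $\pm g^i$. Since $N$ and $S$ are even,
$$\int_0^1N(g)=\frac14\sum_i\int_0^1N(g^i),\qquad S(g)\ge|\Pi_P(f)|+\frac14\sum_iS(g^i).$$
Therefore
$$U\big(\hat f(P_j)\big)+|\Pi_P(f)|\le\frac14\sum_i\Big(K\int_0^1N(g^i)-S(g^i)\Big).$$
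Taking the infimum over the $g^i$ and then the maximum over $j$ gives (3). ∎

## 3. Two counting lemmas

The first lemma is a fact about graphs.

**Lemma 4.** *Let $u\ge0$ be a finitely supported function on the vertices of a rooted forest. Put*
$$\delta(p)=u(p)-\max\{u(p'):p'\text{ a child of }p\},\qquad\max\varnothing=0 .$$
*For $\lambda>0$, let $\mathcal M_\lambda$ be the set of vertices of $\{u>\lambda\}$ that have no proper descendant in $\{u>\lambda\}$. Then*
$$\sum_p\delta(p)\le\int_0^\infty\#\mathcal M_\lambda\,d\lambda .$$

*Proof.* Let $E_\lambda=\{u>\lambda\}$, and let $E'_\lambda$ be the set of vertices having a child in $E_\lambda$. By the layer-cake formula,
$$\sum_p\delta(p)=\int_0^\infty(\#E_\lambda-\#E'_\lambda)\,d\lambda .$$
For $p\in E_\lambda\setminus\mathcal M_\lambda$, choose a nearest proper descendant of $p$ in $E_\lambda$, and let $\phi(p)\in E'_\lambda$ be its parent. Then $p$ is the first vertex of $E_\lambda$ on the path from $\phi(p)$, inclusive, towards the root. So $\phi$ is injective, and $\#E_\lambda-\#\mathcal M_\lambda\le\#E_\lambda'$. ∎

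The second lemma is the only place where $(\mathrm W_q)$ is used.

**Lemma 5.** *Let $Y$ satisfy $(\mathrm W_q)$, let $1<s\le q$ and $\tau>0$, and let $f$ be a $Y$-valued step function. Let $Q$ be a dyadic interval and $\mathcal A$ a finite family of pairwise disjoint tiles, each satisfying*
$$I_p\subset Q,\qquad\langle f\rangle_{s,I_p}\le1,\qquad\|\hat f(p)\|>\tau .$$
*Then*
$$\sum_{p\in\mathcal A}|I_p|\lesssim\tau^{-s'(q-1)}\int_Q\|f\|^s .$$

*Proof.* Define $h$ by $h^{1-s}=\tau/2$, and put $g=f\mathbf 1_{Q\cap\{\|f\|\le h\}}$. For $p\in\mathcal A$,
$$\|\hat f(p)-\hat g(p)\|\le h^{1-s}\langle f\rangle_{s,I_p}^s\le\tau/2 .$$
Thus $\|\hat g(p)\|>\tau/2$, and $(\mathrm W_q)$ gives
$$\sum_{p\in\mathcal A}|I_p|\lesssim\tau^{-q}\int\|g\|^q\le\tau^{-q}h^{q-s}\int_Q\|f\|^s .$$
Finally, $q+\frac{q-s}{s-1}=s'(q-1)$. ∎

## 4. Telescoping

**Proposition 6.** *Assume the hypotheses of Theorem 2. Let $Q$ be a dyadic interval, and let $\mathbf P$ be a finite set of quartiles with $I_P\in\mathcal D(Q)$. Put*
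$$\mathcal I=\{I\in\mathcal D(Q):I\supset I_P\text{ for some }P\in\mathbf P\}.$$
*If $\langle f_v\rangle_{s_v,I}\le a_v$ for all $I\in\mathcal I$ and $v=1,2,3$, then*
$$\sum_{P\in\mathbf P}|I_P|\,|\Pi_P(f)|\lesssim a_1a_2a_3|Q| .$$

*Proof.* The claim is trivial if $\mathbf P$ is empty or some $a_v$ vanishes. Otherwise $Q\in\mathcal I$, and by homogeneity we may take $a_v=1/4$. Let $\mathcal J$ consist of $Q$ and all quarters of members of $\mathcal I$. Then $\mathcal I\subset\mathcal J$, and
$$\langle f_v\rangle_{s_v,J}\le1\qquad\text{for all }J\in\mathcal J .$$

Put $r_v=\gamma s_v'(q_v-1)$, so that $\sum_v1/r_v=1$, and take $U$ and $K$ from Lemma 3. On the set of tiles $V=\{(J,n):J\in\mathcal J,\ n\ge0\}$ define
$$u(p)=U(\hat f(p)).$$
Since $\|\hat f_v(p)\|\le1$, we have $0\le u\le K$. By (2) and $U(0)=0$, the function $u$ has finite support.

If $J$ is a quarter of $I\in\mathcal I$, call the four tiles $(I,4n+j)$ the *children* of $(J,n)$. Tiles with time interval $Q$ have no children. Define $\delta$ and $\mathcal M_\lambda$ on $V$ by the formulas of Lemma 4. We need two observations.

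* **The tiles of $\mathcal M_\lambda$ are pairwise disjoint.** Passing to the children quadruples the time interval and replaces the frequency interval by its four quarters. If two distinct tiles of $V$ intersect, their time intervals are strictly nested and their frequency intervals are nested in the opposite order. So one is a proper descendant of the other.
* **For $t\in Q$, the set $V_t=\{p\in V:t\in I_p\}$ is a rooted forest.** It contains all children of its members. Each member has at most one parent in $V_t$, since only one quarter of an interval contains $t$.

Multiplied by $|I|$, inequality (3) reads
$$|I|\,|\Pi_{[I,n]}(f)|\le\sum_{i=0}^3|I^i|\,\delta(I^i,n).$$
Sum this over all $I\in\mathcal I$ and $n\ge0$. Every tile of $V$ occurs exactly once on the right, except for the tiles $(Q,n)$, for which $\delta=u\ge0$. Applying Lemma 4 to each $V_t$, we obtain
$$\sum_{P\in\mathbf P}|I_P|\,|\Pi_P(f)|\le\sum_{p\in V}|I_p|\,\delta(p)=\int_Q\sum_{p\in V_t}\delta(p)\,dt\le\int_0^K\sum_{p\in\mathcal M_\lambda}|I_p|\,d\lambda. \tag{6}$$

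If $p\in\mathcal M_\lambda$, then $KN(\hat f(p))>\lambda$. Hence $\|\hat f_v(p)\|>(\lambda/K)^{1/r_v}$ for some $v$. Apply Lemma 5 once for each $v$. Since $s_v'(q_v-1)/r_v=1/\gamma$, this gives
$$\sum_{p\in\mathcal M_\lambda}|I_p|\lesssim\lambda^{-1/\gamma}|Q| .$$
As $\gamma>1$, the last integral in (6) is $\lesssim|Q|$. ∎

## 5. Proofs of the theorems

### Proof of Theorem 2

It suffices to bound the sum over a finite set $\mathbf P$ of quartiles. Splitting $\mathbf P$ according to the parity of $\log_2|I_P|$, we may assume that all $I_P$ belong to $\mathcal D(Q_0)$ for one interval $Q_0=[0,2^k)$.

The *stopping intervals* of $Q$ are the maximal $I\in\mathcal D(Q)$ such that $\langle f_v\rangle_{s_v,I}>6\langle f_v\rangle_{s_v,Q}$ for some $v$. They are pairwise disjoint. Those satisfying this inequality for a given $v$ have total length at most $6^{-s_v}|Q|$, so together they cover at most half of $Q$.

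Let $\mathcal S$ consist of $Q_0$, its stopping intervals, their stopping intervals, and so on. This family is sparse: take $E_Q$ to be $Q$ minus its stopping intervals.

Assign each $P\in\mathbf P$ to the smallest $Q\in\mathcal S$ containing $I_P$. The quartiles assigned to $Q$ satisfy the hypothesis of Proposition 6 with $a_v=6\langle f_v\rangle_{s_v,Q}$. Summing over $Q\in\mathcal S$ proves the theorem. ∎

### Proof of Theorem 1

Each of the three terms of $\Gamma(\beta)$ is at most $1/q_v\le1/2$. Their sum exceeds $1$, so each is positive, and therefore $\beta_v<1$. By continuity we can choose $s_v$ with
$$\max(\beta_v,1/q_v)<1/s_v<1,\qquad\gamma=\sum_v\frac{1-1/s_v}{q_v-1}>1 .$$
Theorem 2 applies, and $M_{s_v}$ is bounded on $L^{1/\beta_v}$ whenever $\beta_v>0$.

**(i)** For a sparse family $\mathcal S$, the disjointness of the sets $E_Q$ and Hölder's inequality give
$$\sum_{Q\in\mathcal S}|Q|\prod_v\langle f_v\rangle_{s_v,Q}\le2\int\prod_vM_{s_v}f_v\lesssim\prod_v\|f_v\|_{1/\beta_v}.$$
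This proves (i) for step functions. By density it holds for general $f_v$ and every finite set of quartiles, and hence for the whole sum.

**(ii)** Take $c=3$; the other cases are identical. Since $\beta_1+\beta_2\ge1$ and $\beta_1,\beta_2<1$, both $\beta_1$ and $\beta_2$ are positive. Put $\kappa=1/(\beta_1+\beta_2)\le1$.

Let $f_1,f_2$ be nonzero step functions, let $B$ be any finite partial sum of $B_3(f_1,f_2)$, and put
$$H=M_{s_1}f_1\cdot M_{s_2}f_2 .$$
Then $H>0$ everywhere. Both $B$ and $H$ are constant on all sufficiently short dyadic intervals, and $B$ has bounded support. So there is an $X_3$-valued step function $f_3$ with
$$\|f_3\|\le H^{\kappa-1},\qquad\langle B,f_3\rangle\ge\tfrac12\|B\|H^{\kappa-1}\quad\text{pointwise}.$$

For a dyadic interval $Q$ put $b_Q=\langle f_1\rangle_{s_1,Q}\langle f_2\rangle_{s_2,Q}$. Since $H\ge b_Q$ on $Q$ and $\kappa\le1$,
$$b_Q\,\langle f_3\rangle_{s_3,Q}\le b_Q^\kappa\le\inf_QH^\kappa .$$
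Theorem 2 and sparseness now give
$$\int\|B\|H^{\kappa-1}\le2\sum_P|I_P|\,|\Pi_P(f)|\lesssim\int H^\kappa .$$
The inequality $z^\kappa\le1+z$ for $z\ge 0$ shows that $\|B\|^\kappa\le H^\kappa+\|B\|H^{\kappa-1}$. Therefore
$$\|B\|_{\kappa}\lesssim\|H\|_\kappa\lesssim\|f_1\|_{1/\beta_1}\|f_2\|_{1/\beta_2}.$$
The partial sums converge pointwise to $B_3(f_1,f_2)$, so Fatou's lemma gives the same bound for the full series. The operator then extends by density. ∎
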